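\documentclass[reqno,a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{titlesec}
\usepackage[colorlinks=true]{hyperref}

\titleformat{\section}{\centering\bfseries\scshape\Large}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries\scshape\large}{\thesubsection}{1em}{}
\setlist[enumerate,1]{label=(\roman*),itemsep=0em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\run}{\mathbf{e}}

\begin{document}

\title{\textsc{\bfseries The odd cycle game on dense graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
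\maketitle

\begin{abstract}
In the odd cycle game on a graph $G$, Maker claims one edge per turn, Breaker claims $b$, and Maker's aim is to own an odd cycle.
A problem going back to Duffus, {\L}uczak, and R\"odl asks how large $\chi(G)$ must be to guarantee that Maker wins.
For graphs with $n$ vertices and minimum degree at least $\delta n$, Ferber, Glebov, Krivelevich, Liu, Palmer, Valla, and Vizer showed that $\chi(G)>32/\delta$ suffices when $b=O_\delta(n/\log^2 n)$.
We determine both the exact chromatic bound and the order of the bias: if $\chi(G)>2\lfloor 1/(2\delta)\rfloor$, then Maker wins against a bias linear in $n$, and can even claim an odd cycle of length almost $\delta n$.
We also determine the threshold bias of every dense graph up to a constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \emph{$(1:b)$ Maker--Breaker game} on a graph $G$, two players take turns to claim unclaimed edges of $G$.
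Maker, who starts unless we say otherwise, claims one edge per turn, and Breaker claims $b$.
In the \emph{odd cycle game}, Maker wins if her edges contain an odd cycle.
The \emph{threshold bias} $b^*(G)$ is the least positive integer $b$ for which Breaker wins; he then also wins with every larger bias.
Which properties of $G$ govern the size of $b^*(G)$?

On the complete graph the threshold bias is linear.
Bednarska and Pikhurko showed that $b^*(K_n)\le\lceil n/2\rceil-1$ \cite{BP05} and that $b^*(K_n)\ge(1-1/\sqrt2-o(1))n$ \cite{BP08}, and the latter constant was improved by Corsten, Mond, Pokrovskiy, Spiegel, and Szab\'o \cite{CMPSS20}.
Much less is known about other boards.
A question originating with Duffus, {\L}uczak, and R\"odl \cite{DLR98} asks whether, for each $b$, Maker wins on every graph of sufficiently large chromatic number.
Strategy stealing gives a positive answer for $b=1$.
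For fixed $b\ge2$, Alon, Hefetz, and Krivelevich \cite{AHK10} showed that chromatic number of order $\log n$ is enough on a graph with $n$ vertices.
The problem for dense graphs was taken up by Ferber, Glebov, Krivelevich, Liu, Palmer, Valla, and Vizer.

\begin{theorem}[\cite{FGK13}, Theorem 1.3]
\label{thm:old}
Let $0<\delta<1$ and let $n$ be sufficiently large.
If $G$ has $n$ vertices, minimum degree at least $\delta n$, and $\chi(G)>32/\delta$, then Maker wins the $(1:b)$ odd cycle game on $G$ for every $b\le\delta^2n/(6400\log_2^2n)$.
\end{theorem}

This leaves open both the correct bound on the chromatic number and the order of the threshold bias, which it places between $n/\log^2n$ and $n$.
The strategy in \cite{FGK13} builds a spanning tree of a dense subgraph.
No strategy of that kind can reach linear bias, since Breaker can isolate a vertex with bias $(1+o(1))n/\log n$ \cite{CE78}.
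Our main theorem settles both points.

\begin{theorem}
\label{thm:main}
For all $\delta,\eta\in(0,1)$ there is $c>0$ such that the following holds for all sufficiently large $n$.
Let $G$ have $n$ vertices, minimum degree at least $\delta n$, and
\[
\chi(G)>2\Big\lfloor\frac1{2\delta}\Big\rfloor .
\]
Then, for every $b\le cn$, Maker can claim an odd cycle of length at least $(1-\eta)\delta n$ in the $(1:b)$ game on $G$.
\end{theorem}

The chromatic condition is vacuous for $\delta>1/2$.
For every $\delta\le1/2$ it is exact: there are arbitrarily large graphs of minimum degree at least $\delta n$ and chromatic number $2\lfloor1/(2\delta)\rfloor$ on which Breaker wins with a bias depending only on $\delta$.
The length of the cycle is asymptotically optimal for every $\delta<1/3$.

In fact, we can locate the threshold bias of each individual dense graph, whatever its chromatic number, in terms of the following parameter.

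\begin{definition}
For a non-bipartite graph $G$, let $\kappa(G)$ be the largest edge-connectivity of a non-bipartite subgraph of $G$.
\end{definition}

\begin{theorem}
\label{thm:threshold}
Let $G$ be a non-bipartite graph with $n$ vertices and minimum degree $d$.
Put $\kappa=\kappa(G)$ and $D=\max\{d,\kappa\}$.
Then
\[
\frac{10^{-7}\,\kappa}{\log(2n/D)}<b^*(G)\le\kappa-1 .
\]
In particular, $b^*(G)=\Theta_\delta(\kappa(G))$ whenever $d\ge\delta n$.
\end{theorem}

The logarithm cannot be improved.
Theorem~\ref{thm:threshold} implies that Maker wins on every non-bipartite graph of edge-connectivity at least $Cb\log(2n/b)$, where $b\le n$ and $C$ is absolute.
The bound in \cite[Theorem 1.4]{FGK13} has order $b^2\log^2b\log n$.
When the chromatic number is large in terms of $n/d$, no logarithm is needed at any density.

\begin{theorem}
\label{thm:sparse}
For every $\eta\in(0,1]$ there is $c>0$ with the following property.
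If $G$ has $n$ vertices, minimum degree at least $d\ge1$, and $\chi(G)>(1+\eta)n/d$, then $b^*(G)>cd$.
\end{theorem}

We do not settle the question of Duffus, {\L}uczak, and R\"odl for graphs with no condition on the degrees; we return to it in Section~\ref{sec:conclusion}.

All three results rest on Theorem~\ref{thm:connect}, which says when Maker can join two prescribed vertices.
Section~\ref{sec:prelim} develops the potential function behind it and collects some standard facts.
Section~\ref{sec:proof} proves Theorems~\ref{thm:connect} and~\ref{thm:main}.
Section~\ref{sec:others} proves Theorems~\ref{thm:threshold} and~\ref{thm:sparse} and gives the extremal examples.
Graphs are finite and simple unless called multigraphs, and $\log$ is the natural logarithm.

\subsection{Proof outline}

We open as in \cite{FGK13}.
Maker finds a well-connected bipartite subgraph $H$ and claims an edge $uv$ of $G$ inside one of its sides, after which any $u$--$v$ path in $H$ wins.
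She has to find such a path while allowing Breaker to cut off other vertices.

The usual tool would be Beck's criterion \cite{Bec82}, by which Maker can meet every minimal $u$--$v$ cut $T$ provided that $\sum_T2^{-|T|/b}<1/2$.
This sum can be too large.
If $H$ has degrees about $k$, there may be about $k^j$ connected sets of $j+1$ vertices containing $u$, each with boundary about $jk$, and then we need $k$ to have order at least $b\log b$.

However, if Maker's component at $u$ is one of these sets, then she owns a spanning tree of it.
Were her edges chosen at random with density $1/b$, this would cost a factor $b^{-j}$, cancelling the $k^j$.
We therefore extend Beck's criterion to \emph{tests}, which specify a set $Q$ of edges that Maker owns as well as a set $T$ that she misses.
Each edge of $Q$ contributes a factor $5/b$.

To produce tests of small total cost, we describe a cut by a random contraction process which avoids it.
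At most steps a random edge is likely to avoid the cut.
At the other steps the minimality of the cut supplies one of Maker's edges, which we put in $Q$.

For Theorem~\ref{thm:main}, an extremal partition provides $H$ under the exact chromatic condition.
Maker extends $uv$ greedily to a long path, and then joins its ends through a small set of vertices reserved in advance.

\section{Preliminary results}
\label{sec:prelim}

\subsection{A potential function for tests}

Let $X$ be a finite set.
A \emph{test} is a triple $(Q,T,w)$, where $Q,T\subseteq X$ are disjoint and $w\ge0$ is its \emph{weight}.
A set $M\subseteq X$ \emph{passes} the test if $Q\subseteq M$ and $T\cap M=\varnothing$.
Given the bias $b$, the \emph{cost} of the test is
\[
w\,(5/b)^{|Q|}\,2^{-|T|/(2b)} .
\]
Families of tests are finite and may contain repetitions.

The next lemma builds on the potential method of Erd\H{o}s and Selfridge \cite{ES73} and Beck \cite{Bec82}.
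Letting Maker imitate a random subset of the board goes back to Bednarska and {\L}uczak \cite{BL00}; see also \cite{FKN15}.
The treatment of $Q$ resembles the averaging argument used for Chooser in Picker--Chooser games, as in \cite[Lemma 1.2]{Nen26}.

\begin{lemma}
\label{lem:potential}
Suppose that a family of tests on $X$ has total cost at most $1/2$.
Let Breaker move first and claim at most $b$ elements of $X$ per turn.
Then Maker can claim all elements of some set $M\subseteq X$ for which the tests passed by $M$ have total weight less than $1$.
\end{lemma}

\begin{proof}
Maker maintains a partition $X=M\cup Z\cup F$.
She owns every element of $M$, every element of $F$ is unclaimed, and $Z$ consists of the elements that she has lost or abandoned.
Initially $F=X$, and any element of $F$ that Breaker claims is moved to $Z$.
The \emph{value} of a test $(Q,T,w)$ is
\[
\phi=
\begin{cases}
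w\,(5/b)^{|Q\cap F|}\,2^{-|T\cap F|/(2b)}&\text{if }Q\cap Z=T\cap M=\varnothing,\\
0&\text{otherwise.}
\end{cases}
\]
Let $\Phi$ be the sum of the values.
After Breaker's first move, $\Phi\le\sqrt2/2<1$.
When $F=\varnothing$, the quantity $\Phi$ is the total weight of the tests passed by $M$.
It therefore suffices to show that, whenever $F\neq\varnothing$, Maker can shrink $F$ in such a way that $\Phi$ has not increased after Breaker's reply.

The \emph{danger} of $y\in F$ is the sum of the current values of the tests with $y\in T$.
Let $A$ consist of $\min\{b,|F|\}$ elements of $F$ of greatest danger.
Consider the following random move.
Maker selects one element $x\in A$, each with probability $1/b$, claims it, and moves it to $M$; the rest of $A$ goes to $Z$.
With the remaining probability $1-|A|/b$ she selects nothing and moves all of $A$ to $Z$.
This last outcome empties $F$, so her actual move is then irrelevant.
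For each outcome, fix a reply of Breaker which maximises the new $\Phi$, and let $A'\subseteq F\setminus A$ be the set that it moves to $Z$.

Fix a test of current value $\phi$, and put $t=|T\cap A|/b$, $t'=|T\cap A'|/b$, and $\mu=2-\sqrt2$.
Note that $t,t'\in[0,1]$, and that only $t'$ is random.
We claim that the new value $\phi'$ satisfies
\begin{equation}
\label{eq:one-test}
\mathbb{E}[\phi']\le\phi\,\big(1-\mu t+\mu\,\mathbb{E}[t']\big).
\end{equation}
If $Q\cap A\ne\varnothing$, then $\phi'=0$ unless $Q\cap A=\{x\}$, which has probability at most $1/b$.
Hence
\[
\mathbb{E}[\phi']\le\frac1b\cdot\frac b5\cdot2\phi\le(\sqrt2-1)\phi\le(1-\mu t)\phi .
\]
If $Q\cap A=\varnothing$, let $I$ be the indicator of the event that no element of $T$ is selected, so that $\mathbb{E}[I]=1-t$.
Since $2^{z/2}\le1+(\sqrt2-1)z$ for $z\in[0,1]$, we have
\[
\phi'\le\phi I\,2^{t/2}2^{t'/2}\le\phi I\,2^{t/2}+\mu t'\phi
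\qquad\text{and}\qquad
(1-t)2^{t/2}\le1-\mu t .
\]
This proves \eqref{eq:one-test}.

Summed over all tests, $b\sum\phi t$ is the total danger of $A$ and $b\sum\phi t'$ is the total danger of $A'$.
By the choice of $A$, the second never exceeds the first.
So \eqref{eq:one-test} shows that $\Phi$ does not increase in expectation.
Maker plays an outcome for which it does not increase.
\end{proof}

\subsection{Cuts and concentration}

For $S\subseteq V(H)$, write $\partial_HS$, or just $\partial S$, for the set of edges of $H$ with exactly one end in $S$.
For real $k>0$, a multigraph with at least two vertices is \emph{$k$-edge-connected} if $|\partial S|\ge k$ for every non-empty proper subset $S$ of its vertices.
For a partition $\cP$ of the vertex set, a \emph{crossing edge} is an edge joining different parts, and $e(\cP)$ is the number of crossing edges.
We need Karger's bound on the number of small cuts.

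\begin{theorem}[see \cite{KS96}]
\label{thm:karger}
Let $j$ be a positive integer.
In a $k$-edge-connected multigraph with $N$ vertices, at most $N^{2j}$ partitions into two non-empty parts have at most $jk$ crossing edges.
\end{theorem}

The following property of maximum cuts is well known.

\begin{observation}
\label{obs:maxcut}
Every non-bipartite graph $G'$ has a spanning bipartite subgraph $H$ such that $|\partial_HS|\ge|\partial_{G'}S|/2$ for all $S$, and an edge $uv$ with both ends on the same side of $H$.
\end{observation}

\begin{proof}
Let $H$ consist of the edges of a maximum cut.
If the inequality failed for $S$, then changing the side of every vertex of $S$ would give a larger cut.
The edge $uv$ exists because $G'$ is not bipartite.
\end{proof}

Finally, we use Chernoff's inequality in the following form: a binomial random variable with mean $m$ lies outside $[m/2,2m]$ with probability at most $2e^{-m/8}$.

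\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Say that Maker \emph{can connect} $u$ and $v$ in $H$ if she can claim a $u$--$v$ path in $H$ when Breaker moves first and claims at most $b$ edges per turn.
The following theorem is the core of the paper.

\begin{theorem}
\label{thm:connect}
Let $H$ be a $k$-edge-connected graph with $n$ vertices, let $R\subseteq V(H)$ contain distinct vertices $u$ and $v$, and let $s>0$.
For each integer $j\ge0$, put
\[
m_j=\min\big\{|\partial S|: S\subseteq V(H)\setminus R,\ 2^j\le|S|<2^{j+1},\ |S|\le s\big\},
\]
where $\min\varnothing=\infty$.
If
\begin{equation}
\label{eq:conditions}
\sum_{j\ge0}\sqrt{\frac b{m_j}}\le\frac1{100}
\qquad\text{and}\qquad
k\ge24\,b\log\Big(|R|+\frac ns\Big),
\end{equation}
then Maker can connect $u$ and $v$ in $H$.
\end{theorem}

The tests to which we apply Lemma~\ref{lem:potential} come from a variant of random contraction \cite{KS96} in which the smallest cluster always moves.
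Easo, Severo, and Tassion \cite{EST24} likewise count cutsets by showing that a random experiment produces each of them with fair probability; see \cite{HST26} for related recent work on isoperimetry and percolation.

We maintain a partition of $V(H)$ into \emph{clusters}, starting from singletons.
A cluster is \emph{active} if it avoids $R$ and has at most $s$ vertices.
At step $i$, let $C_i$ be a smallest active cluster, with ties broken by a fixed rule.
Choose an edge $e_i\in\partial C_i$, and merge the two clusters that it joins.
Stop when no cluster is active, and call the sequence $\run=(e_1,e_2,\dots)$ a \emph{run}.
Write $g_i=|\partial C_i|$ and $\pi(\run)=\prod_i1/g_i$.
This is the probability of $\run$ when every choice is uniform, so $\sum_\run\pi(\run)=1$.

\begin{observation}
\label{obs:run}
Every run has the following properties.
\begin{enumerate}
\item There are at most $N=|R|+n/s$ final clusters, and $u$ and $v$ lie in different ones.
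\item If $i<i'$ and $C_i\cap C_{i'}\ne\varnothing$, then $|C_{i'}|\ge2|C_i|$.
\end{enumerate}
\end{observation}

\begin{proof}
Each final cluster meets $R$ or has more than $s$ vertices, and two clusters meeting $R$ are never merged.
This gives (i).
For (ii), let $C$ be the cluster merged with $C_i$ at step $i$.
Then $C\cup C_i\subseteq C_{i'}$, so $C$ was active at step $i$, and therefore $|C|\ge|C_i|$.
\end{proof}

We create one test for each pair $(\run,S)$, where $\run$ is a run and $S$ is a union of its final clusters with $u\in S$ and $v\notin S$.
Put $T=\partial S$ and $t_i=|T\cap\partial C_i|$.
Call step $i$ \emph{good} if $t_i\le g_i/2$, and \emph{bad} otherwise.
The test is $(Q,T,w)$, where
\[
Q=\{e_i:\text{step $i$ is bad}\}
\qquad\text{and}\qquad
w=\prod_{i\text{ good}}\frac1{g_i-t_i}.
\]
Every $e_i$ lies inside a final cluster, so $Q\cap T=\varnothing$.
We first show that these tests detect every losing set.

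\begin{lemma}
\label{lem:cover}
If $M\subseteq E(H)$ contains no $u$--$v$ path, then the tests passed by $M$ have total weight at least $1$.
\end{lemma}

\begin{proof}
Among the sets $S$ with $u\in S$, $v\notin S$, and $M\cap\partial S=\varnothing$, fix one for which $T=\partial S$ is smallest.
We generate a random run which uses no edge of $T$.
If $t_i\le g_i/2$, choose $e_i$ uniformly from $\partial C_i\setminus T$.

Suppose instead that $t_i>g_i/2$.
As $C_i$ avoids $R$, the symmetric difference $S\triangle C_i$ contains $u$ but not $v$.
Its boundary is $T\triangle\partial C_i$, which is smaller than $T$.
By minimality this boundary meets $M$, so $\partial C_i\setminus T$ contains an edge of $M$.
Let $e_i$ be the first such edge in a fixed order.

For every run $\run$ that can arise, $S$ is a union of final clusters and $M$ passes the test of $(\run,S)$.
The weight of that test is exactly the probability of generating $\run$, so these weights sum to $1$.
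\end{proof}

\begin{lemma}
\label{lem:cost}
If \eqref{eq:conditions} holds, then the test of $(\run,S)$ has cost at most $\pi(\run)\exp(-|\partial S|/(4b))$.
\end{lemma}

\begin{proof}
The cost equals
\begin{equation}
\label{eq:cost}
\pi(\run)\,2^{-|T|/(2b)}\prod_{i\text{ good}}\frac{g_i}{g_i-t_i}\prod_{i\text{ bad}}\frac{5g_i}b .
\end{equation}
By \eqref{eq:conditions}, $g_i\ge b$ for all $i$.
We have $-\log(1-z)\le2z$ for $0\le z\le1/2$, and $\log(5z)\le2\sqrt z$ for $z\ge1$.
Thus at good and bad steps, respectively,
\[
\log\frac{g_i}{g_i-t_i}\le\frac{2t_i}{g_i}\le\frac{4t_i}{\sqrt{bg_i}}
\qquad\text{and}\qquad
\log\frac{5g_i}b\le2\sqrt{\frac{g_i}b}\le\frac{4t_i}{\sqrt{bg_i}} .
\]
By Observation~\ref{obs:run}(ii), for each $j$ a given vertex lies in at most one $C_i$ with $2^j\le|C_i|<2^{j+1}$.
A given edge is therefore in the boundary of at most two such clusters, and so
\[
\sum_i\frac{4t_i}{\sqrt{bg_i}}
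=\frac4b\sum_{e\in T}\ \sum_{i:\,e\in\partial C_i}\sqrt{\frac b{g_i}}
\le\frac{8|T|}b\sum_{j\ge0}\sqrt{\frac b{m_j}}
\le\frac{0.08\,|T|}b .
\]
Since $\tfrac12\log2-0.08>\tfrac14$, the lemma follows from \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connect}]
Fix a run $\run$.
Contracting its final clusters gives a $k$-edge-connected multigraph with at most $N$ vertices, and $N\ge2$.
By Theorem~\ref{thm:karger}, for each integer $j\ge1$ at most $N^{2j+2}\le N^{4j}$ of the sets $S$ paired with $\run$ satisfy $jk\le|\partial S|<(j+1)k$.
Also $e^{-k/(4b)}\le N^{-6}$ by \eqref{eq:conditions}.
By Lemma~\ref{lem:cost}, the tests belonging to $\run$ have total cost at most
\[
\pi(\run)\sum_{j\ge1}N^{4j}N^{-6j}\le\frac{\pi(\run)}3 .
\]
The whole family thus has cost at most $1/3$.
Maker claims the set $M$ given by Lemma~\ref{lem:potential}, and by Lemma~\ref{lem:cover} it contains a $u$--$v$ path.
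\end{proof}

In a simple graph, large degrees make the first condition in \eqref{eq:conditions} automatic.

\begin{corollary}
\label{cor:connect}
Let $0<k\le a\le n$.
Let $H$ be a $k$-edge-connected graph with at most $n$ vertices, of which at most $n/a$ have degree less than $a$.
If $b\le10^{-6}k/\log(2n/a)$, then Maker can connect any two vertices $u,v$ of $H$.
\end{corollary}

\begin{proof}
Let $R$ consist of $u$, $v$, and the vertices of degree less than $a$, and let $s=a/2$.
If $S$ avoids $R$ and $|S|\le s$, then each of its vertices has at least $a/2$ neighbours outside $S$.
Hence $m_j\ge2^{j-1}a$, and
\[
\sum_{j\ge0}\sqrt{b/m_j}\le5\sqrt{b/a}\le1/100 .
\]
Moreover $|R|+n/s\le5n/a\le(2n/a)^3$, so the second condition in \eqref{eq:conditions} holds too.
\end{proof}

We turn to dense graphs.
The next lemma finds the subgraph on which Maker will play.
It takes the place of the partition lemma of Bohman, Frieze, Krivelevich, and Martin \cite{BFKM04} that was used in \cite{FGK13}.

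\begin{lemma}
\label{lem:partition}
For all $\delta,\gamma\in(0,1)$ there is $\beta\in(0,1)$ such that the following holds.
Every graph $G$ with $n$ vertices, minimum degree at least $\delta n$, and $\chi(G)>2\lfloor1/(2\delta)\rfloor$ has a non-bipartite induced subgraph $G'=G[P]$ such that
\begin{enumerate}
\item $|\partial_{G'}S|\ge2\beta|S||P\setminus S|$ for every $S\subseteq P$;
\item $G'$ has minimum degree at least $\delta^2n/4$;
\item at most $\gamma n$ vertices of $G'$ have degree less than $(\delta-\gamma)n$ in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<\beta\le\min\{\delta^2/8,\gamma^2/2\}$ so small that $\lfloor1/(2\delta-4\beta)\rfloor=\lfloor1/(2\delta)\rfloor$.
Let $\cP$ be a partition of $V(G)$ minimising
\[
e(\cP)+\beta\sum_{P\in\cP}|P|^2 .
\]
We show that every part satisfies (i)--(iii).
Splitting a part does not lower this quantity, which gives (i).
Merging two parts $P,P'$ does not lower it either, so at most $2\beta|P||P'|$ edges join them.
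Thus $|\partial_GP|\le2\beta n|P|\le\gamma^2n^2$, which gives (iii).

It also follows that $G[P]$ has average degree at least $(\delta-2\beta)n$.
In particular $|P|\ge\delta n/2$, so there are at most $2/\delta$ parts, and every vertex $x$ has at least $\delta^2n/2$ neighbours in some part.
Moving $x$ to that part raises $\beta\sum|P|^2$ by at most $2\beta n$.
So $x$ has at least $\delta^2n/2-2\beta n\ge\delta^2n/4$ neighbours in its own part, which gives (ii).

Finally, if $G[P]$ is bipartite, then its average degree is at most $|P|/2$, and so $|P|\ge(2\delta-4\beta)n$.
Were all the parts bipartite, there would be at most $\lfloor1/(2\delta)\rfloor$ of them.
Giving each its own two colours would then contradict the assumption on $\chi(G)$.
\end{proof}

The ends of Maker's long path will be joined through a random reservoir, a device due to R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS06}.

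\begin{lemma}
\label{lem:reservoir}
Let $\beta,\gamma,\sigma\in(0,1)$, put $\rho=\beta\gamma\sigma/2$, and let $n$ be sufficiently large.
Let $H$ have at most $n$ vertices and minimum degree at least $\sigma n$, and suppose that $|\partial S|\ge\beta|S||V(H)\setminus S|$ for all $S$.
Then there is $W\subseteq V(H)$ with $|W|\le2\gamma n$ and the following property.
If $U\subseteq V(H)$ satisfies $|W\setminus U|\le\rho n/4$, and $B$ is a subgraph of $H[U]$ of maximum degree at most $\rho n/4$, then $H[U]-E(B)$ is connected.
\end{lemma}

\begin{proof}
Fix $x\in V(H)$, and write $N(x)$ for its neighbourhood.
If $N(x)\subseteq S\ne V(H)$, then by averaging some vertex outside $S$ has at least $\beta|S|\ge\beta\sigma n$ neighbours in $S$.
So we can order $V(H)$, starting with $N(x)$, in such a way that every $z\notin N(x)$ has a set $Y_{x,z}$ of at least $\beta\sigma n$ earlier neighbours.

Put each vertex in $W$ independently with probability $\gamma$.
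There are at most $n^2$ sets $Y_{x,z}$.
By Chernoff's inequality, some outcome has $|W|\le2\gamma n$ and $|W\cap Y_{x,z}|\ge\rho n$ for all of them.
Since $Y_{y,y}\subseteq N(y)$, every vertex $y$ then has at least $\rho n$ neighbours in $W$.

Let $U$ and $B$ be as in the statement, and let $x,y\in U$.
We walk from $y$, always stepping to a vertex of $W\cap U$ which is adjacent in $B$ neither to the current vertex nor to $x$.
These requirements exclude at most $3\rho n/4$ vertices of $W$, so a first step is possible.
Afterwards, as long as the current vertex $z$ is outside $N(x)$, we can step into $Y_{x,z}$.
Each of these steps goes backwards in the order associated with $x$, so we reach $N(x)$.
From there the edge to $x$ is not in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\sigma=\delta^2/8$ and $\gamma=\eta\sigma/10$, take $\beta$ and $G'$ from Lemma~\ref{lem:partition}, and set
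\[
\rho=\frac{\beta\gamma\sigma}2,\qquad
c=\min\Big\{\frac{\rho^2}{256},\ \frac{10^{-6}\rho}{8\log(16/\rho)}\Big\},\qquad
\ell=\lceil(1-\eta)\delta n\rceil .
\]
Apply Observation~\ref{obs:maxcut} to $G'$ to obtain $H$ and $uv$.
Then $H$ satisfies the hypotheses of Lemma~\ref{lem:reservoir}; let $W$ be the resulting set.
Call a vertex of $H$ \emph{typical} if its degree in $H$ is at least $(\delta-\gamma)n/2$.
All but at most $\gamma n$ vertices of $H$ are typical.
At any moment, call a vertex \emph{heavy} if it meets more than $\rho n/16$ of Breaker's edges.
During the first $\ell$ rounds Breaker claims at most $cn^2$ edges, so at most $32cn/\rho\le\rho n/8$ vertices are heavy.

\medskip
\textbf{Building a path.}
Maker first claims $uv$.
In each of her next $\ell-1$ moves she extends her path by an edge of $H$, alternating between its two ends.
She requires the new vertex to be typical, not heavy, and outside $W$.

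Let us check that she can do so.
An end of the path was not heavy when it was added, and Breaker has moved at most twice since then.
It therefore meets at most $\rho n/16+2cn\le\rho n/8$ of his edges.
So, apart from vertices already on the path, at most
\[
\gamma n+\frac{\rho n}8+2\gamma n+\frac{\rho n}8\le4\gamma n
\]
of its neighbours in $H$ are unavailable.
The extensions from $u$ and $v$ are possible because $\sigma n>4\gamma n+3$.
Every later end is typical.
Removing $uv$ splits the path into two paths of $H$, so at most $\ell/2+1$ of its vertices lie on either side of $H$.
The number of available neighbours is thus at least
\[
\frac{(\delta-\gamma)n}2-4\gamma n-\frac\ell2-1\ge\Big(\frac{\eta\delta}2-5\gamma\Big)n-2>0 .
\]

\medskip
\textbf{Closing the cycle.}
Consider the position just after Maker's $\ell$th move, and let $x$ and $y$ be the ends of her path.
Let $U$ consist of $x$, $y$, and the vertices of $W\setminus\{u,v\}$ that are not heavy.
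Then $U$ meets the path only in $x$ and $y$, and $|W\setminus U|\le\rho n/8+2\le\rho n/4$.
Let $H'$ be obtained from $H[U]$ by deleting Breaker's edges.
All edges of $H'$ are unclaimed.

Each vertex of $U$ meets at most $\rho n/8$ of Breaker's edges.
By Lemma~\ref{lem:reservoir}, $H'$ remains connected after the deletion of up to $\rho n/8$ further edges, so it is $(\rho n/8)$-edge-connected.
By Corollary~\ref{cor:connect} with $k=a=\rho n/8$, Maker can connect $x$ and $y$ in $H'$.
She then owns a cycle of length greater than $\ell$ in which every edge other than $uv$ joins the two sides of $H$.
This cycle is odd.
\end{proof}

\section{Proofs of Theorems \ref{thm:threshold} and \ref{thm:sparse}}
\label{sec:others}

In both lower bounds Maker chooses a non-bipartite subgraph $G'$, takes $H$ and $uv$ from Observation~\ref{obs:maxcut}, and claims $uv$.
She wins if she can then connect $u$ and $v$ in $H$.

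\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For the lower bound, suppose that $b\le10^{-7}\kappa/\log(2n/D)$, and let $G_0$ be a non-bipartite $\kappa$-edge-connected subgraph of $G$.
We apply Corollary~\ref{cor:connect} with $k=\kappa/2$ and some $a\ge D/8$.
Its condition on $b$ will hold, since $\log(2n/a)\le\log(16n/D)\le4\log(2n/D)$.
If $\kappa\ge d/4$, simply take $G'=G_0$ and $a=\kappa/2$.

Suppose that $\kappa<d/4$.
Starting from $V(G)$, repeatedly split a part into two non-empty sets joined by fewer than $\kappa$ edges, for as long as this is possible.
If the final partition $\cP$ has $r$ parts, then $e(\cP)\le\kappa r\le dr/4$.
A part with $x\le d$ vertices meets at least $x(d-x+1)\ge d$ crossing edges, and at most $n/d$ parts are larger.
Hence $(r-n/d)d\le2e(\cP)\le dr/2$, so $r\le2n/d$ and $e(\cP)\le n/2$.
It follows that at most $2n/d$ vertices meet more than $d/2$ crossing edges.

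No split separates $G_0$, so $G_0$ lies in one part $P$, and $G'=G[P]$ is non-bipartite and $\kappa$-edge-connected.
The corresponding graph $H$ is $(\kappa/2)$-edge-connected, and at most $2n/d$ of its vertices have degree less than $d/4$.
We may therefore take $a=d/4$.

For the upper bound we use Breaker's matroid strategy from \cite{BP05}.
Note that $\kappa\ge2$, as $G$ contains an odd cycle.
This time, repeatedly split a part into two non-empty sets joined by at most $\kappa$ edges.
Each final part is a single vertex or induces a $(\kappa+1)$-edge-connected graph, so it induces a bipartite graph.
Colour the crossing edges with $\kappa$ colours, using distinct colours within each split, and let $\Gamma$ be the multigraph that they form on the set of final parts.
Each colour class is a forest in $\Gamma$, since the first split that separates two vertices of a cycle contains two of its edges.

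Let $M$ be the set of Maker's crossing edges, and $F_i$ the set of unclaimed edges of colour $i$.
Breaker ensures that, before each of Maker's moves, every $M\cup F_i$ is a forest in $\Gamma$.
If she claims an edge of $F_j$, then $M\cup F_j$ is unchanged, so $M$ is still a forest.
Each other set $M\cup F_i$ now has at most one cycle, and that cycle contains an edge of $F_i$, which Breaker claims.
This needs at most $\kappa-1$ edges.
At the end $M$ is a forest in $\Gamma$, so every cycle of Maker's lies inside one part and is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Put $\theta=\eta d/12$ and $f(x)=\theta(1+\sqrt{x/d})$.
Let $\cP$ be a partition of $V(G)$ into non-empty sets which minimises $e(\cP)-\sum_{P\in\cP}f(|P|)$, and let $r$ be its number of parts.
Comparison with the trivial partition and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:cross}
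e(\cP)\le\sum_{P\in\cP}f(|P|)\le\theta\big(r+\sqrt{rn/d}\,\big).
\end{equation}

Suppose that every part induces a bipartite graph.
Then $2r\ge\chi(G)>(1+\eta)n/d$, so \eqref{eq:cross} gives $e(\cP)<3\theta r=\eta dr/4$.
On the other hand, a bipartite part with $x$ vertices meets at least $\max\{0,dx-x^2/2\}\ge d-x/2$ crossing edges.
Therefore
\[
2e(\cP)\ge dr-\frac n2>\frac{\eta dr}{1+\eta}\ge\frac{\eta dr}2 ,
\]
a contradiction.
So $G'=G[P]$ is non-bipartite for some part $P$.

Let $S\subseteq P$ with $1\le x=|S|\le|P|/2$.
By the minimality of $\cP$ and the concavity of $f$,
\[
|\partial_{G'}S|\ge f(x)+f(|P|-x)-f(|P|)\ge2f(x)-f(2x)=\theta\big(1+(2-\sqrt2)\sqrt{x/d}\,\big).
\]
With $a=\theta/4$, the corresponding graph $H$ thus satisfies $|\partial_HS|\ge a\max\{1,\sqrt{x/d}\}$.
In particular, $H$ is $a$-edge-connected and has minimum degree at least $a$.

We apply Theorem~\ref{thm:connect} to $H$ with $k=a$, $R=\{u,v\}$, and $s=|P|/2$.
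If $2^j\le a/4$, the minimum degree gives $m_j\ge2^{j-1}a$.
If $2^j\ge d$, then $m_j\ge a\sqrt{2^j/d}$.
There are at most $\log_2(8d/a)=\log_2(384/\eta)$ other values of $j$, and for these $m_j\ge a$.
Summing over the three ranges,
\[
\sum_{j\ge0}\sqrt{b/m_j}\le\big(5+7+\log_2(384/\eta)\big)\sqrt{b/a}.
\]
The second condition in \eqref{eq:conditions} reads $a\ge24b\log4$.
As $a=\eta d/48$, both conditions hold for $b\le cd$ when $c$ is small enough in terms of $\eta$.
\end{proof}

\subsection{Extremal examples}

\textbf{The chromatic number in Theorem \ref{thm:main}.}
Let $\delta\le1/2$ and $r=\lfloor1/(2\delta)\rfloor$, and let $n$ be divisible by $2r$.
Take $r$ disjoint copies of $K_{n/(2r),n/(2r)}$, choose one edge in each, and add edges to turn the $2r$ ends into a clique.
This graph has minimum degree at least $\delta n$ and chromatic number $2r$.
With bias $2r^2$, Breaker claims all the remaining added edges in his first move.
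Maker owns at most one added edge, which lies on no cycle of hers, so her graph is bipartite.
The same graph shows that the factor $1+\eta$ in Theorem~\ref{thm:sparse} cannot be replaced by a constant less than $1$.

\medskip
\noindent\textbf{The bias and the length in Theorem \ref{thm:main}.}
Theorem~\ref{thm:threshold} gives $b^*(G)<n$, so the bias can be at most linear.
For $\delta<1/3$ and large $n$, take a clique on $\lceil\delta n\rceil+1$ vertices together with a balanced complete bipartite graph on the remaining vertices.
This graph satisfies the hypotheses, and has no odd cycle longer than $\delta n+2$.

\medskip
\noindent\textbf{The logarithm in Theorem \ref{thm:threshold}.}
Let $2\le k\le d$ be integers and let $L\ge3$ be odd.
Take $L$ disjoint copies of $K_{d,d}$, with sides $A_i,B_i$ for $i\in\mathbb{Z}/L\mathbb{Z}$, and join each $A_i$ to $A_{i+1}$ by a matching with $k$ edges.
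The resulting graph $G$ has $n=2dL$ vertices and minimum degree $d$.
It is non-bipartite and $k$-edge-connected, and deleting any one of the matchings makes it bipartite.
Hence $k\le\kappa(G)\le2k$.

Breaker wins by claiming a whole matching, as in the box game of Chv\'atal and Erd\H{o}s \cite{CE78}.
He keeps a list of matchings, initially all $L$.
After each of Maker's moves he strikes off one of them, choosing the one in which she played if it is listed.
He claims his edges one at a time, each from a listed matching with the most unclaimed edges, so that these numbers differ by at most $1$.
When $j$ matchings are listed, his move lowers their mean number of unclaimed edges by $b/j$, and the next deletion from the list raises it by at most $1/j$.
He therefore completes a matching if $(b-1)\sum_{j=1}^{L-1}1/j\ge k$.
Thus $b^*(G)\le2+k/\log L=O(1+\kappa/\log(2n/D))$.

\section{Concluding remarks}
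\label{sec:conclusion}

The question of Duffus, {\L}uczak, and R\"odl asks for a bound on the chromatic number that depends only on $b$.
A colour-critical subgraph shows that $\kappa(G)\ge\chi(G)-1$, so by Theorem~\ref{thm:threshold} chromatic number $Cb\log(2n/d)$ suffices for graphs of minimum degree $d\ge1$.
The last example shows that edge-connectivity alone cannot remove this logarithm, but mild expansion does.
Indeed, Theorem~\ref{thm:connect}, with $R=\{u,v\}$ and $s$ equal to half the number of vertices, shows that a positive answer to the following would give such a bound for the odd cycle game.

\begin{question}
Is it true that, for every $K$, every graph of sufficiently large chromatic number has a non-bipartite subgraph $G'$ in which $|\partial_{G'}S|\ge K\log^3(2|S|)$ whenever $1\le|S|\le|V(G')|/2$?
\end{question}

The game in which the players claim vertices, also studied in \cite{DLR98,FGK13}, has no analogue of Theorem~\ref{thm:main} with linear bias.
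Placing a clique of order $t$ inside one side of $K_{n/2,n/2}$ gives a graph of chromatic number $t+1$ on which Breaker wins the vertex game with bias $t-1$.

Finally, our constants are far from optimal.
In particular, they say nothing about the question of Bednarska and Pikhurko (see \cite{CMPSS20}) of whether $b^*(K_n)=(1/2-o(1))n$.

\end{document}
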